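\documentclass{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\Rep}{\operatorname{Rep}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fZ}{\mathfrak Z}
\newcommand{\cS}{\mathcal S}
\newcommand{\cB}{\mathcal B}
\newcommand{\cV}{\mathcal V}
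\newcommand{\cL}{\mathcal L}
\newcommand{\wt}{\widetilde}

\begin{document}

\title[Distinction with respect to a Chevalley involution]{Distinction of generic representations with respect to a Chevalley involution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a split reductive group of type $A$, $D$, $E$ or $G_2$ over a finite extension of $\mathbb Q_p$, with connected center and simply connected derived group. Let $X$ be the symmetric space of a Chevalley involution of $G$, and let $\pi$ be a generic tempered subquotient of a principal series whose inducing character is a square. We prove that the multiplicity of $\pi$ in $C^\infty(X)$ is the sum of the squares of the Whittaker dimensions of the tempered representations of the metaplectic double cover that lift to $\pi$. There is no condition on $p$ or on the depth. For $\GL_n$ this is the formula conjectured by Wang and Zou. The equality comes from an isomorphism of modules over the Bernstein center, which we construct locally by comparing asymptotics of Bessel distributions.
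\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Let $K$ be a finite extension of $\mathbb Q_p$, let $G$ be a split connected reductive group over $K$, and let $\theta$ be a Chevalley involution of $G$. An algebraic group and its group of $K$-points will share the same letter. Put ${}^tg=\theta(g)^{-1}$, and let $X$ be the set of $K$-points of the closed subvariety $\{g\,{}^tg\}\cong G/G^\theta$ of $G$. The action $g\cdot x=gx\,{}^tg$ of $G$ on $X$ has finitely many orbits. This article is about the multiplicity
$$m(\pi)=\dim\Hom_G(\pi,C^\infty(X))=\sum_{x\in G\backslash X}\dim\Hom_{G_x}(\pi,\C)$$
of an irreducible smooth representation $\pi$. For $G=\GL_n$, the space $X$ consists of the invertible symmetric matrices and the stabilizers $G_x$ are the orthogonal groups. For $G_2$ they are forms of $\operatorname{SO}_4$, and for $E_8$ they are of type $D_8$.

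These spaces have spherical roots of type $N$, so the conjectures of Sakellaridis--Venkatesh \cite{SV} do not apply to them. For $\GL_n$, Jacquet \cite{J2} proposed that distinction is governed by the metaplectic double cover. The corresponding relative trace formula is studied in \cite{Mao,Of,Do}, and Chinta--Offen \cite{CO} suggested that the spherical functions on $X$ should be related to metaplectic Whittaker functions. Wang and Zou \cite[Conjecture 1.1]{WZ} gave the local expectation a numerical form. For a tempered representation $\pi$ of $\GL_n(K)$, they predict
\begin{equation}\label{eqWZ}
m(\pi)=\#\{\wt\pi\mid\wt\pi\text{ lifts to }\pi\}\cdot d(\wt\pi)^2,
\end{equation}
where the lift is that of Flicker--Kazhdan \cite{FK} and $d(\wt\pi)$ is the dimension of the space of Whittaker functionals.

For $p\neq2$, the multiplicities of the supercuspidal representations of $\GL_n(K)$ were found by Hakim \cite{Ha} in the tame case and by Zou \cite{Z1} in general. Wang and Zou showed, using harmonic cochains on the building, that the Steinberg representation has multiplicity $(n+1)^2$. These numbers agree with the Whittaker dimensions obtained in \cite{Z2}, the two sides of \eqref{eqWZ} being computed separately. For other split symmetric pairs, Shtotland \cite{Sh} decides when the Steinberg representation is distinguished. The analogous problem for hermitian matrices was solved in \cite{FLO,BP}, with base change in place of the metaplectic lift.

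We show that \eqref{eqWZ} is an instance of a formula which also holds for groups of type $D$, $E$ and $G_2$, and that it reflects an isomorphism between the spaces involved.

\subsection{Main results}

We impose the following condition throughout.

\begin{assumption}\label{assump}
The center of $G$ is connected, the derived group of $G$ is simply connected, and its simple factors are of type $A$, $D$, $E$ or $G_2$.
\end{assumption}

It holds for $\GL_n$, $E_8$ and $G_2$. Every split simply connected group $G_0$ of one of these types is the derived group of such a $G$, for instance of $(G_0\times T_0)/Z(G_0)$ with $T_0$ a split maximal torus.

Let $T$ be a split maximal torus of $G$ inverted by $\theta$, and $W$ its Weyl group. A character $\chi$ of $T$ is \emph{even} if it is trivial on the $2$-torsion subgroup $T[2]$, or equivalently if it is a square. Let $\pi(\chi)$ be the unique generic irreducible subquotient of the principal series induced from $\chi$. All generic Iwahori-spherical representations are of the form $\pi(\chi)$ with $\chi$ even.

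Let $\wt G$ be a metaplectic double cover of $G$. In \S\ref{sscover} we lift the squaring map of $T$ to a $W$-equivariant homomorphism $t\mapsto t^{[2]}$ from $T$ to the center of $\wt T$. A genuine irreducible representation $\wt\pi$ \emph{has parameter} $\chi$ if it is a subquotient of the principal series induced from a representation of $\wt T$ on which $t^{[2]}$ acts by $\chi(t)$. The characters that arise are exactly the even ones. If $\wt\pi$ is generic, we say that it \emph{lifts} to $\pi(\chi)$.

\begin{theorem}\label{thmmain}
Let $\chi$ be an even character of $T$, and put $\pi=\pi(\chi)$.
\begin{enumerate}
\item If a generic tempered representation $\wt\pi$ of $\wt G$ lifts to $\pi$, then $\pi$ is tempered. It is square-integrable if and only if $\wt\pi$ is.
\item If $\pi$ is tempered, then
$$m(\pi)=\sum_{\wt\pi}d(\wt\pi)^2,$$
where $\wt\pi$ ranges over the generic tempered representations of $\wt G$ that lift to $\pi$.
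\end{enumerate}
\end{theorem}

In particular, a tempered $\pi(\chi)$ is distinguished by some $G_x$ if and only if it is the lift of a generic tempered representation. For $\GL_n$ we obtain the formula of Wang and Zou, with the lift read off from cuspidal supports, for every tempered subquotient of $\chi_1\times\dots\times\chi_n$ with all $\chi_i(-1)=1$. The case $p=2$ is included.

The theorem also determines $m(\pi(\chi))$ when $\pi(\chi)$ is not tempered. By the standard module theorem \cite{HM,HO}, a generic irreducible representation is fully induced from $\tau\otimes|\cdot|^\nu$, where $\tau$ is a generic tempered representation of a Levi subgroup $M$ and $\nu$ is dominant with stabilizer $W_M$.

\begin{corollary}\label{cormain}
For every even $\chi$, and with this notation for $\pi(\chi)$, we have $m(\pi(\chi))=\sum d(\wt\tau)^2$, where $\wt\tau$ ranges over the generic tempered representations of $\wt M$ that lift to $\tau$.
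\end{corollary}

Behind these identities is a more precise statement. Let $\Omega$ be a $W$-stable finite union of inertial classes of even characters, and put $\fZ=\C[\Omega]^W$. Let $\cS$ be the summand of $C_c^\infty(X)$ attached to $\Omega$, and $\wt\cS$ the corresponding summand of the Gelfand--Graev representation of $\wt G$. Write $\Wh$ for the functor of Whittaker coinvariants. The duals of $\Wh(\cS)$ and $\Wh(\wt\cS)$ consist of the local distributions that appear on the two sides of a relative trace formula of Jacquet's type.

\begin{theorem}[\emph{cf.} Theorems \ref{thmtransfer} and \ref{thmtemp}]\label{thmiso}
There is an isomorphism of $\fZ$-modules $\Wh(\cS)\cong\Wh(\wt\cS)$. For every tempered $\pi=\pi(\chi)$ with $\chi\in\Omega$, its transpose restricts to an isomorphism
$$\bigoplus_{\wt\pi}\Hom_{\wt G}(\wt\cS,\wt\pi)\otimes\Wh(\wt\pi)^*\ \cong\ \Hom_G(\cS,\pi)\otimes\Wh(\pi)^*,$$
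with $\wt\pi$ as in Theorem \ref{thmmain}.
\end{theorem}

We do not treat non-generic representations or the remaining Bernstein components, such as the supercuspidal ones. Thus \eqref{eqWZ} is not proved here for all tempered representations of $\GL_n(K)$. The connectedness of the center is essential to the method (\emph{cf.} Remark \ref{remcenter}).

\subsection{Outline of the proof}

No multiplicity is computed in the proof, and no global argument is used. Second adjointness gives maps from one and the same space $\cS_T$ of functions on $T$ to $\Wh(\cS)$ and to $\Wh(\wt\cS)$. Their transposes send a Bessel distribution to its asymptotic expansion on $T$, which we call its germ. The idea of studying a spherical variety through such maps is due to Bernstein and to Sakellaridis--Venkatesh \cite{SV}. There are three steps.
\begin{itemize}
\item Both maps are surjective, and their images are torsion-free over $\fZ$. For $X$ this requires showing that no invariant linear form is supported on the non-open Borel orbits. We move between orbits by simple roots, in the manner of \cite{Sa}. The last obstruction is a sign, which is excluded because $\chi$ is even and the center is connected.
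\item The two maps have the same kernel. By torsion-freeness this may be checked at parameters in general position, where it reduces to semisimple rank one. There it is a Gaussian integral identity of the kind used by Jacquet \cite{J1,J2}. A two-coloring of the Dynkin diagram gives a trivialization of $\wt T$ that works for all simple roots at once.
\item On both sides, the Bessel distributions of square-integrable representations are exactly those with decaying germ. Those of tempered representations are obtained from them by the same limiting process. The positivity needed for $X$ is derived from Serre's lower bound for the adjoint character of a compact Lie group.
\end{itemize}

\subsection{Structure}

Section \ref{secprelim} contains preliminaries. Section \ref{secorbits} studies the Borel orbits on $X$ and carries out the first step. Section \ref{secbessel} introduces germs and carries out the third. Section \ref{secrankone} is the calculation in rank one. In Section \ref{seccomp} we complete the second step and prove the main results.

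\section{The symmetric space and the double cover}\label{secprelim}

\subsection{Notation}

Fix a non-trivial character $\psi$ of $K$ and the self-dual Haar measure. Let $(\cdot,\cdot)$ be the quadratic Hilbert symbol. The Weil index $\gamma(v)$ depends only on the square class of $v\in K^\times$ and satisfies \cite{We}
\begin{equation}\label{eqweil}
\int^{\rm st}_K\psi(vu^2)\,du=\gamma(v)|2v|^{-1/2},\quad\gamma(-v)=\gamma(v)^{-1},\quad\gamma(1)\gamma(uv)=(u,v)\gamma(u)\gamma(v).
\end{equation}
Here $\int^{\rm st}$ is the eventual value of the integral over large balls of $K$, or over large annuli of $K^\times$.

Let $B=TN$ and $\bar B=T\bar N$ be opposite Borel subgroups. Let $\Phi\supset\Delta$ be the sets of roots and simple roots, and $Y$ the cocharacter lattice. For $\alpha\in\Delta$ we fix an embedding of $\SL_2$ with root subgroups $x_{\pm\alpha}$, and we normalize $\theta$ by ${}^tx_\alpha(u)=x_{-\alpha}(u)$. The letters $P=MU$ denote a standard parabolic subgroup, with opposite $\bar P$, modulus $\delta_P$, and root data $\Phi_M,\Delta_M,W_M$. We write $P_\alpha=M_\alpha U_\alpha$ when $\Delta_M=\{\alpha\}$. Assumption \ref{assump} gives the following properties, which pass to every $M$.
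\begin{itemize}
\item[(A1)] The simple coroots are part of a basis of $Y$.
\item[(A2)] There are $\varpi_\alpha\in Y$ with $\langle\beta,\varpi_\alpha\rangle=\delta_{\alpha\beta}$ for $\alpha,\beta\in\Delta$.
\item[(A3)] If $\alpha,\beta\in\Delta$ are adjacent, then $\langle\beta,\alpha^\vee\rangle$ is odd.
\end{itemize}
By (A2), all Whittaker data are conjugate under $G$.

We identify $\fa=X^*(T)\otimes\R$ with its dual by a $W$-invariant inner product. For $\nu\in\fa\otimes\C$, let $|\cdot|^\nu$ be the corresponding unramified character of $T$. It extends to $M$ if $W_M$ fixes $\nu$. Define $\re\chi\in\fa$ by $|\chi|=|\cdot|^{\re\chi}$.

\subsection{The double cover}\label{sscover}

Let $Q:Y\to\Z$ be a $W$-invariant quadratic form that is odd on the coroots, and let $B_Q$ be its bilinear form. Invariance means that $B_Q(\alpha^\vee,\cdot)=Q(\alpha^\vee)\alpha$ for $\alpha\in\Delta$, so such a form exists by (A1) and (A3). Let $\wt G$ be a Brylinski--Deligne extension of $G$ by $\{\pm1\}$ with invariant $Q$ \cite{BD}. The Kazhdan--Patterson double covers of $\GL_n(K)$ are examples.

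Unipotent subgroups lift canonically to $\wt G$. For $\alpha\in\Delta$, the elements
$$w_\alpha(u)=x_\alpha(u)x_{-\alpha}(-u^{-1})x_\alpha(u),\qquad h_\alpha(u)=w_\alpha(u)w_\alpha(-1)$$
of $\wt G$ satisfy Steinberg's relations. Each $y\in Y$ has a continuous lift $\wt y:K^\times\to\wt T$ with $\wt y(u)\wt y(v)=(u,v)^{Q(y)}\wt y(uv)$, and for $y=\alpha^\vee$ we take $h_\alpha$. The commutator of $\wt y(u)$ and $\wt y'(v)$ is $(u,v)^{B_Q(y,y')}$.

Since the Dynkin diagram is a forest, we can write $\Delta=\Delta_-\sqcup\Delta_+$ with each part consisting of mutually orthogonal roots. Choose a basis $y_1,\dots,y_r$ of $Y$ that begins with the coroots of $\Delta_-$ and ends with those of $\Delta_+$. Put $n_i=\pm1$ if $y_i$ is the coroot of an element of $\Delta_\pm$, and $n_i=Q(y_i)$ otherwise. Define
$$\kappa\big(\pm\wt y_1(u_1)\cdots\wt y_r(u_r)\big)=\pm\prod_i\Big(\frac{\gamma(u_i)}{\gamma(1)}\Big)^{n_i},\qquad\Big(\prod_iy_i(u_i)\Big)^{[2]}=\prod_i\wt y_i(u_i^2).$$

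\begin{lemma}\label{lemgauge}
The map $t\mapsto t^{[2]}$ is a $W$-equivariant homomorphism from $T$ to the center of $\wt T$, with kernel $T[2]$. If $\wt a\in\wt T$ lies over $a$, then $\kappa(t^{[2]}\wt a)=\kappa(\wt a)$, and for $\alpha\in\Delta_\pm$ we have
\begin{equation}\label{eqgauge}
\kappa(h_\alpha(u)\wt a)=g_\pm(u,\alpha(a))\,\kappa(\wt a),\qquad g_+(u,A)=\frac{\gamma(Au)}{\gamma(A)},\quad g_-(u,A)=\frac{\gamma(-u)}{\gamma(-1)}.
\end{equation}
\end{lemma}

\begin{proof}
If $\alpha\in\Delta_-$, then $h_\alpha(u)$ commutes with the factors of $\wt a$ that precede the one indexed by $\alpha^\vee$. If $\alpha\in\Delta_+$, then $h_\alpha(u)\wt a=(u,\alpha(a))\,\wt a\,h_\alpha(u)$, and $h_\alpha(u)$ commutes with the factors that follow it. In both cases \eqref{eqgauge} results from \eqref{eqweil}. Next, $w_\alpha(1)\wt a\,w_\alpha(1)^{-1}=h_\alpha(\alpha(a))^{-1}\wt a$, which for $\wt a=t^{[2]}$ equals $(s_\alpha t)^{[2]}$. The other assertions hold because Hilbert symbols involving a square are trivial.
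\end{proof}

Only the properties in this lemma are used below. We keep the same $\kappa$ and $t^{[2]}$ for the Levi subgroups, so every result proved for $G$ applies to each $M$.

\subsection{Representations}\label{ssrep}

We write $G'$ for either $G$ or $\wt G$, and $M'$, $T'$ accordingly. Representations are smooth, and genuine in the covering case. Square-integrable representations have unitary central character. We write $i_P$ and $r_P$ for normalized parabolic induction and restriction, and also $r_B$ for the restriction from $M'$ to $T'$. The group $T$ acts on representations of $\wt T$ through $t\mapsto t^{[2]}$.

Fix $\Omega$ as in the introduction, and put $\fZ_M=\C[\Omega]^{W_M}$. Let $\Rep_\Omega(M')$ be the category of representations whose irreducible subquotients occur in principal series with parameter in $\Omega$. Define generic characters by
$$\psi_N(x_\alpha(u))=\psi(2u)\ \text{ for }G,\qquad\psi_N(x_\alpha(u))=\psi_{\bar N}(x_{-\alpha}(u))=\psi(u)\ \text{ for }\wt G\qquad(\alpha\in\Delta).$$
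For a representation of $M'$, let $\Wh$ denote its $(N\cap M,\psi_N)$-coinvariants.

We use the following standard facts. See \cite{Re,Ro,CS,Wa} for $G$, and \cite{FP,KS,Ba,BJ,Li} for $\wt G$.
\begin{itemize}
\item[(F1)] $\Rep_\Omega(M')$ is a finite product of Bernstein components, and $\fZ_M$ acts on it through the Bernstein center, compatibly with $i_P$ and $r_P$. The functor $r_B$ is exact and kills no non-zero object of it. If $\Pi$ is finitely generated, then $r_B\Pi$ is a finite $\C[\Omega]$-module. The points of its support are the \emph{exponents} of $\Pi$.
\item[(F2)] The functor $i_{\bar P}$ is left adjoint to $r_P$. The unit $\tau\to r_Pi_{\bar P}\tau$ sends $v$ to the class of any $f$ supported in $\bar PU$ with $\int_Uf(u)\,du=v$. Moreover $r_B(\Pi^\vee)\cong(r_{\bar B}\Pi)^\vee$ for every smooth $\Pi$. If $t\in T'$ strictly contracts $N$, this pairing satisfies $\langle t^if,v\rangle=\delta_B^{1/2}(t^i)\langle t^i[f],[v]\rangle$ for $i\gg0$, where brackets denote classes in the Jacquet modules.
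\item[(F3)] The functor $\Wh$ is exact. Integration over $U$ against $\psi_N^{-1}$, applied to functions supported in $\bar PU$, gives a natural isomorphism $\Wh(i_{\bar P}\tau)\cong\Wh(\tau)$. We write $\omega^G$ for the functional on $i_{\bar P}\tau$ attached to $\omega\in\Wh(\tau)^*$. It is holomorphic under unramified twists of $\tau$.
\item[(F4)] A representation of finite length in $\Rep_\Omega(G')$, on which $Z(G)\subset T$ acts by a character, is a sum of square-integrable representations if and only if the real parts of its exponents lie in $\sum_\Delta\R_{>0}\alpha$. For a tempered representation they lie in $\sum_\Delta\R_{\geq0}\alpha$. An irreducible tempered representation is a summand of some $i_P\tau$ with $\tau$ square-integrable. Conjugate pairs $(M,\tau)$ give the same summands, and for $G$ the pair is unique up to conjugacy.
\end{itemize}

Let $\tau$ be an irreducible representation of $M'$ with parameter $\chi$, and put $\chi_\alpha=\chi\circ\alpha^\vee$. Let $J(\tau):i_{\bar P}\tau\to i_P\tau$ be the standard intertwining operator, which is meromorphic under unramified twists. Its composition with the opposite operator is a scalar $j(\tau)$, and for unitary $\tau$ the two operators are adjoint. For both $G$ and $\wt G$, we have
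\begin{equation}\label{eqj}
j(\tau)=\prod_{\alpha>0,\ \alpha\notin\Phi_M}\frac{L(0,\chi_\alpha)L(0,\chi_\alpha^{-1})}{L(1,\chi_\alpha)L(1,\chi_\alpha^{-1})}
\end{equation}
up to a holomorphic nowhere vanishing factor. Indeed, after embedding $\tau$ in a principal series, $J(\tau)$ is the restriction of a product of rank one operators. For $\SL_2$ the formula is classical. For the cover, $h_\alpha(u)$ acts on the inducing representation through characters $\xi(u)\gamma(u)/\gamma(1)$ with $\xi^2=\chi_\alpha$, and the formula follows from Szpruch's computation for $\wt\SL_2$, which holds for every $p$ \cite{Sz1,Sz2}. A rank one operator can have a pole only where $s_\alpha\chi=\chi$, that is, by (A2), where $\chi_\alpha=1$. It is therefore holomorphic and invertible when $\chi_\alpha\notin\{1,|\cdot|^{\pm1}\}$.

\begin{lemma}\label{lemmove}
Let $\chi$ be an exponent of a finitely generated $\Pi\in\Rep_\Omega(G')$, and let $\alpha\in\Delta$. If $\chi_\alpha\notin\{1,|\cdot|^{\pm1}\}$, then $s_\alpha\chi$ is an exponent of $\Pi$.
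\end{lemma}

\begin{proof}
By Frobenius reciprocity, $r_{P_\alpha}\Pi$ maps non-trivially to a principal series of $M_\alpha'$ induced from a representation on which $T$ acts by $\chi$. Compose with the rank one operator and use Frobenius reciprocity again.
\end{proof}

\subsection{The modules $\cS$ and $\wt\cS$}

Let $\cV$ be the space of genuine smooth functions $f$ on $\wt G$, compactly supported modulo $\bar N$, such that $f(g\bar n)=\psi_{\bar N}(\bar n)^{-1}f(g)$. The groups act on $C_c^\infty(X)$ and on $\cV$ by left translation. Let $\cS$ and $\wt\cS$ be the components of these two spaces in $\Rep_\Omega$. We write $\cS'$ for either one, and $\cS'_M$ for its analogue on $M'$. Maps defined on $\cS'$ are extended by zero to the other components.

The open subset $X\cap P\bar P$ is $U\cdot X_M\cong U\times X_M$, where $X_M$ is the symmetric space of $M$. This follows from the uniqueness of the factorization in $UM\bar U$ and the geometric irreducibility of the variety $G/G^\theta$. The maps
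$$f\mapsto\delta_P(m)^{-1/4}\int_Uf(u\cdot m)\,du\quad\text{and}\quad f\mapsto\delta_P(m)^{-1/2}\int_Uf(um)\,du$$
identify $r_P$ of the space of functions supported in $U\cdot X_M$, respectively $U\wt M\bar U$, with the corresponding space for $M'$. We obtain injections
$$\iota_M:\cS'_M\to r_P\cS',$$
which are transitive in $M$ for compatible Haar measures. For $\wt\cS$ they are bijective, because $\psi_{\bar N}$ is non-trivial on $\bar N\cap w^{-1}Uw$ whenever $Pw\bar N$ is not open (\emph{cf.} \cite{BH}).

Division by $\kappa$ identifies genuine functions on $\wt T$ with functions on $T$. By Lemma \ref{lemgauge}, it identifies $\wt\cS_T$ with $\cS_T$ as $\C[\Omega]$-modules, where $(t\varphi)(a)=\varphi(t^{-2}a)$. This module is locally free of rank $[T:T^2]$. For $f$ supported in the open $B$-cell, we put
\begin{equation}\label{eqphi}
\varphi_f(a)=\delta_B(a)^{-1/4}\int_Nf(n\cdot a)\,dn,\quad\text{respectively}\quad\varphi_f(a)=\delta_B(a)^{-1/2}\kappa(\wt a)^{-1}\int_Nf(n\wt a)\,dn.
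\end{equation}
We define $\varphi_f^\psi$ by the same formulas with $\psi_N(n)\,dn$ in place of $dn$.

\section{Geometry of the Borel orbits}\label{secorbits}

The goal of this section is the following theorem.

\begin{theorem}\label{thmgeom}
The representation $\cS'$ is finitely generated and has the following properties.
\begin{enumerate}
\item The map $i_{\bar B}\cS_T\to\cS'$ adjoint to $\iota_T$ is surjective. Equivalently, a morphism $\cS'\to\Pi$ is zero if the induced map $\cS_T\to r_B\Pi$ is zero.
\item Let $\nu\in\fa$ be dominant and fixed by $W_M$. Let $\tau\in\Rep_\Omega(M')$ have finite length, and assume that the real parts of its exponents lie in $-\nu+\sum_{\Delta_M}\R_{\geq0}\alpha$. Then a morphism $r_P\cS'\to\tau$ that vanishes on $\cS'_M$ is zero.
\item $\cS'$ is torsion-free, that is, the non-zero-divisors of $\fZ$ act injectively.
\end{enumerate}
\end{theorem}

For $\wt\cS$ everything follows from (F1) and the bijectivity of the maps $\iota_M$. In the rest of the section we consider $\cS$.

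\subsection{The stratification}\label{ssstrat}

For $\sigma\in W$ put $X_\sigma=X\cap B\sigma\bar B$. It is empty unless $\sigma^2=1$. The union $X_{\leq l}$ of the $X_\sigma$ with $\sigma$ of length at most $l$ is open. By \cite[\S6]{HW}, there are finitely many $B$-orbits on $X$, and each one meets the normalizer of $T$. For any $P$, the $P$-orbits in $X\cap P\sigma\bar P$ are open in that set. Indeed, a tangent vector to $P\sigma\bar P$ at $x$ that is fixed by transposition has the form $\xi x+x\,{}^t\xi$ with $\xi\in\operatorname{Lie}P$.

Let $x\in X\cap\sigma T$. Its stabilizer is the fixed group of the involution $\theta_x(g)=x\theta(g)x^{-1}$, which acts on $\fa$ by $-\sigma$. The root system $\Phi_\sigma=\{\alpha\mid\sigma\alpha=-\alpha\}$ spans the $(-1)$-eigenspace $\fa^{-\sigma}$ of $\sigma$. Let $k$ be its rank. On the root space of $\alpha\in\Phi_\sigma$, the involution $\theta_x$ acts by a sign $\epsilon_x(\alpha)$, and $\epsilon_x$ extends to a character of $\Z\Phi_\sigma$. As for real groups, we call $\alpha$ \emph{compact} if $\epsilon_x(\alpha)=1$ and \emph{non-compact} otherwise.

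Since $\theta_x$ is conjugate to $\theta$ over $\bar K$, its trace on $\operatorname{Lie}G$ is $-r$. Its trace on $\operatorname{Lie}T$ is $2k-r$. Hence
\begin{equation}\label{eqtrace}
\sum_{\alpha\in\Phi_\sigma}\epsilon_x(\alpha)=-2k.
\end{equation}
Let $\rho$, $\rho_\sigma$ and $\rho_c$ be the half-sums of the positive roots, of those in $\Phi_\sigma$, and of the compact ones. Put
$$\rho_x=\rho_\sigma-2\rho_c=-\frac12\sum_{\alpha\in\Phi_\sigma,\ \alpha>0}\epsilon_x(\alpha)\alpha.$$
On $\fa^{-\sigma}$, this is $\rho$ minus the sum of the weights of $\operatorname{Lie}N_x$. To see this, note that the positive roots $\alpha$ with $\theta_x\alpha<0$ cancel in $\rho$ under $\alpha\mapsto-\theta_x\alpha$, and that a pair $\alpha\neq\theta_x\alpha$ of positive roots contributes equally to the two terms.

Integration over $N$-orbits therefore identifies $r_BC_c^\infty(B\cdot x)$ with the compactly induced representation $\ind_{T_x}^T|\cdot|^{\rho_x}$. Its $\Omega$-component is the reduced coordinate ring of
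$$Z_x=\{\chi\in\Omega\mid\chi=|\cdot|^{\rho_x}\text{ on }T_x\}.$$
The irreducible components of $Z_x$ have the form $\{\chi|\cdot|^\nu\mid\nu\in\fa^\sigma\otimes\C\}$. We say that they have \emph{direction} $\fa^\sigma$.

Thus $r_B\cS$ has a finite filtration with quotients $\C[Z_x]$. By (F1), $\cS$ is noetherian, hence finitely generated. The quotient $r_B(r_P\cS/\cS_M)$ is filtered by those $\C[Z_x]$ with $\sigma\notin W_M$.

\subsection{A positivity property}

The next lemma is an inequality of the kind that governs temperedness in \cite{GO,BK}. We deduce it from Serre's bound $\operatorname{tr}\operatorname{Ad}(g)\geq-\operatorname{rank}$ for compact Lie groups \cite[Theorem 2.1]{GGR}. For a reduced root system $\Psi$ and a unitary character $\epsilon$ of $\Z\Psi$, that bound says
\begin{equation}\label{eqserre}
\sum_{\alpha\in\Psi}\epsilon(\alpha)\geq-2\operatorname{rank}\Psi.
\end{equation}

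\begin{lemma}\label{lempos}
Let $x\in X\cap\sigma T$ and $\chi\in Z_x$. If $\Lambda\in\fa$ is dominant and $\sigma\Lambda\neq\Lambda$, then $\langle\re\chi,\Lambda-\sigma\Lambda\rangle>0$.
\end{lemma}

\begin{proof}
Put $H=\Lambda-\sigma\Lambda\in\fa^{-\sigma}$. Then $\langle\re\chi,H\rangle=\langle\rho_x,H\rangle$, and $\langle\alpha,H\rangle=2\langle\alpha,\Lambda\rangle\geq0$ for positive $\alpha\in\Phi_\sigma$. For $u\in\R$ let
$$S(u)=\sum_{\alpha\in\Phi_\sigma}\epsilon_x(\alpha)\cos(u\langle\alpha,H\rangle).$$
By \eqref{eqserre} and \eqref{eqtrace}, we have $S(u)\geq-2k=S(0)$. The mean value of $S$ is the sum of $\epsilon_x$ over the roots of $\Phi_\sigma$ orthogonal to $H$. These form a system of rank less than $k$, so the mean value exceeds $-2k$, again by \eqref{eqserre}. Hence $S$ is not constant, and
$$0<\frac1\pi\int_\R\frac{S(u)-S(0)}{u^2}\,du=-\sum_{\alpha\in\Phi_\sigma}\epsilon_x(\alpha)|\langle\alpha,H\rangle|=4\langle\rho_x,H\rangle.\qedhere$$
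\end{proof}

\subsection{Moving an orbit by a simple root}\label{ssraise}

Let $\tau\in\Rep_\Omega(M)$ have finite length, and let $\ell:r_P\cS\to\tau$ be non-zero. It gives a non-zero distribution $D:C_c^\infty(X)\to r_B\tau$. Let $l$ be the least integer such that $D$ is non-zero on $X_{\leq l}$. On this open set, $D$ is supported on the manifold $X_{\leq l}\setminus X_{\leq l-1}$, in which the $B$-orbits are open. Being invariant under an open subgroup of $B$, it is the product of a positive smooth measure on that manifold and a locally constant function $\mathbf d$ with values in $r_B\tau$. Let $\Sigma$ be the set of points $x$ of this manifold that normalize $T$ and satisfy $\mathbf d(x)\neq0$. It is not empty.

For $\alpha\in\Delta$, let $\dot s_\alpha$ be the image of $\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)\in\SL_2$.

\begin{lemma}\label{lemraise}
Let $x\in\Sigma\cap\sigma T$, and let $\alpha\in\Delta_M$ satisfy $\sigma\alpha<0$. Then $\sigma\alpha=-\alpha$. If moreover $\alpha$ is non-compact, then $\langle\rho_c,\alpha^\vee\rangle=0$, and $\mathbf d(\dot s_\alpha\cdot x)$ is a negative multiple of $\mathbf d(x)$.
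\end{lemma}

\begin{proof}
Let $O_i$ be the union of the sets $X\cap P_\alpha w\bar P_\alpha$ such that the longest element of $W_{M_\alpha}wW_{M_\alpha}$ has length at most $i$. It is open, stable under $P_\alpha$, and contained in $X_{\leq i}$. The involution $\sigma$ is longest in its double coset, so $P_\alpha\cdot x$ is open and closed in $O_l\setminus O_{l-1}$.

Let $\tau_\alpha$ be the Jacquet module of $\tau$ for $M_\alpha$. The image of $r_{P_\alpha}C_c^\infty(O_{l-1})$ in $\tau_\alpha$ is killed by $r_B$, so it is zero. Hence $\ell$ induces a morphism
$$\ell_x:r_{P_\alpha}C_c^\infty(P_\alpha\cdot x)=\ind_L^{M_\alpha}\mu\longrightarrow\tau_\alpha.$$
Here $L$ is the image in $M_\alpha$ of the stabilizer of $x$ in $P_\alpha$, and $\mu$ is a positive character. The map $r_B\ell_x$ is given by $D$, so $\ell_x\neq0$.

Suppose that $\sigma\alpha\neq-\alpha$. Then $\theta_x\alpha$ is a positive root different from $\alpha$. So $-\alpha$ is not a root of $\theta_x(P_\alpha)$, and $L\subset B$. Also $x_\alpha(K)\subset L$, since $\operatorname{Lie}N_x$ contains $\xi+\theta_x\xi$ for $\xi$ in the root space of $\alpha$. Thus $\ind_L^{M_\alpha}\mu$ is parabolically induced from $B\cap M_\alpha$. Its open Bruhat cell corresponds to $B\dot s_\alpha\cdot x\subset X_{s_\alpha\sigma s_\alpha}\subset X_{\leq l-2}$, where $D$ vanishes. By (F2) we get $\ell_x=0$, a contradiction.

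Now let $\sigma\alpha=-\alpha$ with $\alpha$ non-compact. Then $L=M_\alpha^{\theta_x}$, and $\theta_x$ acts on $\SL_2$ as conjugation by $\operatorname{diag}(1,-1)$. Let $Z_0$ be a sufficiently small $\theta_x$-stable compact open subgroup of $Z(M_\alpha)$. The $Z_0$-invariant elements of $\ind_L^{M_\alpha}\mu$ supported in $Z_0\SL_2L$ are identified with the smooth functions $f$ on $\SL_2$, compactly supported modulo $\alpha^\vee(K^\times)$, such that $f(g\alpha^\vee(t))=|t|^bf(g)$. Up to sign, $b$ is the sum of the weights of $\alpha^\vee$ on $\operatorname{Lie}U_\alpha/\operatorname{Lie}N_x$. This sum is
$$\langle\rho+\rho_x-\alpha,\alpha^\vee\rangle=-\langle2\rho_c,\alpha^\vee\rangle.$$

Let $g\in\SL_2$ have bottom row $(c,d)$. The point $g\cdot x$ lies in $X_\sigma$ if $cd=0$, and in $X_{s_\alpha\sigma}\subset X_{\leq l-1}$ otherwise. So, with $Rf(g)=\int_Kf(x_\alpha(u)g)\,du$, we have
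$$D(f)=Rf(1)\,\mathbf d_1+Rf(\dot s_\alpha)\,\mathbf d_2,$$
where $\mathbf d_1$ and $\mathbf d_2$ are positive multiples of $\mathbf d(x)$ and $\mathbf d(\dot s_\alpha\cdot x)$.

Take $f$ supported where $cd\neq0$. Then $Rf(g)=|c|^b\varphi(cd)$, and $\varphi\in C_c^\infty(K^\times)$ is arbitrary. Since $D(f)=0$, the vector $\ell_x(f)$ is killed by averaging over any large compact subgroup of $x_\alpha(K)$. The bottom rows of $\dot s_\alpha x_\alpha(v)$ and $\dot s_\alpha x_\alpha(v)\dot s_\alpha$ are $(1,v)$ and $(v,-1)$. Therefore
$$0=\int_KD(\dot s_\alpha^{-1}x_\alpha(u)f)\,du=\int_K\varphi(v)\,(\mathbf d_1+|v|^b\mathbf d_2)\,dv.$$
As $\mathbf d_1\neq0$, this forces $b=0$ and $\mathbf d_2=-\mathbf d_1$.
\end{proof}

\subsection{Proof of Theorem \ref{thmgeom}}

\begin{proof}[Proof of (1)]
If the cokernel is non-zero, it has an irreducible quotient $\tau$. Apply \S\ref{ssraise} to $\cS\to\tau$, with $M=G$. Then $l>0$. Take $x\in\Sigma\cap\sigma T$, and put $I=\{\alpha\in\Delta\mid\sigma\alpha<0\}$.

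By Lemma \ref{lemraise}, $\sigma$ acts by $-1$ on $I$. Let $\Lambda=\sum_{\alpha\notin I}\varpi_\alpha$. Then $\langle\alpha,\sigma\Lambda\rangle=\langle\sigma\alpha,\Lambda\rangle\geq0$ for all $\alpha\in\Delta$, so $\sigma\Lambda=\Lambda$. Hence $I$ is a basis of $\Phi_\sigma$. Since $k>0$, it contains a non-compact root $\alpha$ by \eqref{eqtrace}.

Suppose that $\alpha$ is adjacent to some $\beta\in I$. If $\beta$ is compact, replace $x$ by $\dot s_\alpha\cdot x$, which lies in $\Sigma\cap\sigma T$ by Lemma \ref{lemraise}. This keeps the sign of $\alpha$, and changes that of $\beta$ into $\epsilon_x(s_\alpha\beta)$, which is $-1$ by (A3). So we may assume that both roots are non-compact. By Lemma \ref{lemraise}, $\rho_c$ is then orthogonal to $\alpha+\beta$. But $\alpha+\beta$ is a positive compact root, so $\langle\rho_c,\alpha+\beta\rangle>0$, a contradiction.

Thus $\alpha$ is orthogonal to the rest of $I$, and $\sigma\varpi_\alpha=\varpi_\alpha-\alpha^\vee$. Put $t=\varpi_\alpha(-1)\in T[2]$. Then
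$$t\cdot x=t\,\sigma(t)\,x=\alpha^\vee(-1)\,x=\dot s_\alpha\,\theta_x(\dot s_\alpha)^{-1}x=\dot s_\alpha\cdot x.$$
The characters in $\Omega$ are even, so $t$ acts trivially on $r_B\tau$, and $D$ is invariant under $t$. Hence $\mathbf d(\dot s_\alpha\cdot x)$ is a positive multiple of $\mathbf d(x)$. This contradicts Lemma \ref{lemraise}.
\end{proof}

\begin{remark}\label{remcenter}
The element $t$ comes from (A2). For $G=\SL_2$ with $-1\in K^{\times2}$ we have $X\cong G/T$, and statement (1) is false. The difference of the evaluations at the two $T$-fixed points of $\mathbb P^1$ is a $T$-invariant form on the Steinberg representation that is supported on the closed orbits.
\end{remark}

\begin{proof}[Proof of (2)]
Suppose that $\ell\neq0$ vanishes on $\cS_M$, and take $x\in\Sigma\cap\sigma T$. Since $D$ vanishes on the open set $X\cap P\bar P$, we have $\sigma\notin W_M$. Since $\mathbf d(x)\neq0$, the module $\C[Z_x]$ maps non-trivially to $r_B\tau$, so $\tau$ has an exponent $\chi\in Z_x$.

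Let $\Lambda$ be dominant with stabilizer $W_M$. For $\alpha\in\Delta_M$, Lemma \ref{lemraise} gives $\sigma\alpha>0$ or $\sigma\alpha=-\alpha$. In both cases $\langle\alpha,\Lambda-\sigma\Lambda\rangle=-\langle\sigma\alpha,\Lambda\rangle\leq0$. Also $\langle\nu,\Lambda-\sigma\Lambda\rangle\geq0$, because $\nu$ and $\Lambda$ are dominant. So $\langle\re\chi,\Lambda-\sigma\Lambda\rangle\leq0$, contrary to Lemma \ref{lempos}.
\end{proof}

\begin{proof}[Proof of (3)]
We use induction on the semisimple rank, the case $G=T$ being clear. Suppose that the torsion subrepresentation $V\subset\cS$ is non-zero. Each irreducible component of the support of $r_BV$ defines an associated prime of $r_B\cS$. It is therefore a component of some $Z_x$, and its direction contains $\fa^W$. Let $Z$ be a component of maximal dimension.

Assume first that the direction of $Z$ contains some $\nu\notin\fa^W$. If $\langle\nu,\alpha^\vee\rangle<0$ with $\alpha\in\Delta$, then $\chi_\alpha$ is not constant on $Z$. By Lemma \ref{lemmove}, $s_\alpha Z$ is again a component of maximal dimension. We may thus assume that $\nu$ is dominant, with stabilizer $W_M\neq W$. If $Z$ is a component of $Z_x$ with $x\in\sigma T$, then $\sigma$ fixes $\nu$, so $\sigma\in W_M$. Hence $Z$ is not associated to $r_B(r_P\cS/\cS_M)$, and it must be associated to $r_B\cS_M$. Since $Z$ is nowhere dense in $\Omega$, this contradicts the induction hypothesis.

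So all components have direction $\fa^W$. Every $t\in T\cap G_{\rm der}$ then satisfies a polynomial equation on $r_BV$, and by conjugation on $r_{\bar B}V$. Fix such a $t$ that strictly contracts $N$.

Let $\overline V$ be the complex conjugate of $V$. Integration against a positive invariant measure on $X$ gives a morphism $\cS\to\overline V{}^\vee$ which is non-zero on $V$. Let $v\in\overline V$, and let $f\in C_c^\infty(X)$ be supported in the open $B$-cell. The support of $t^if$ leaves every compact set as $i\to\infty$, so $\langle t^if,v\rangle=0$ for $i\gg0$. By (F2), the sequence $\langle t^i[f],[v]\rangle$ vanishes for $i\gg0$. It also satisfies a linear recurrence with non-zero constant term, so $\langle[f],[v]\rangle=0$. Thus $\cS_T\to r_B(\overline V{}^\vee)$ is zero, which contradicts (1).
\end{proof}

\section{Bessel functionals and their germs}\label{secbessel}

In this section $G$ and $\wt G$ are treated together.

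\subsection{Germs}

For any representation $\Pi$, (F3) and the counit of (F2) give a natural map
$$c_P:\Wh(r_P\Pi)\cong\Wh(i_{\bar P}r_P\Pi)\to\Wh(\Pi).$$
Composing with $\iota_M$, we get $\fZ$-linear maps $\Wh(\cS'_M)\to\Wh(\cS')$, which are transitive in $M$. For $M=T$ we denote them by
$$e:\cS_T\to\Wh(\cS)\quad\text{and}\quad\wt e:\cS_T\to\Wh(\wt\cS).$$
Both are surjective by Theorem \ref{thmgeom}(1).

\begin{definition}
A \emph{Bessel functional} with parameter $\chi$ is a linear form $\lambda$ on $\Wh(\cS')$ on which $\fZ$ acts by evaluation at $\chi$. Its \emph{germ} $\lambda^\flat$ is its pull-back to $\cS_T$. We write $\cB_{G'}(\chi)$ for the space of these germs.
\end{definition}

A Bessel functional is determined by its germ, and we often identify the two. A germ is a finite sum of generalized eigenforms for $T$, with eigencharacters in $W\chi$. We call these characters its \emph{exponents}.

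For a semisimple representation $\Pi$, let $\cB(\Pi)$ be the span of the forms $\omega\circ\ell$ with $\ell\in\Hom(\cS',\Pi)$ and $\omega\in\Wh(\Pi)^*$. If $\pi_1,\dots,\pi_n$ are irreducible and distinct, then $\cS'\to\bigoplus\pi_i\otimes\Hom(\cS',\pi_i)^*$ is surjective. Since $\Wh$ is exact, the sum of the $\cB(\pi_i)$ is direct, and
\begin{equation}\label{eqBpi}
\cB(\pi_i)\cong\Hom(\cS',\pi_i)\otimes\Wh(\pi_i)^*.
\end{equation}

For a Bessel functional $\lambda$, let $\Pi_\lambda$ be the quotient of $\cS'$ by the largest subrepresentation in the kernel of $\lambda$. The algebra $\fZ$ acts on it by scalars, so it has finite length.

\begin{lemma}\label{lemexp}
Let $\tau$ be a direct summand of $r_P\Pi_\lambda$. If the map $\cS'_M\to\tau$ is non-zero, then $\lambda^\flat$ and $\tau$ have a common exponent.
\end{lemma}

\begin{proof}
Let $E$ be the image of $\cS_T$ in $r_B\Pi_\lambda$. By Theorem \ref{thmgeom}(1) for $M'$, it has a non-zero generalized eigenspace $E_0$ whose eigencharacter is an exponent of $\tau$. The germ is the pull-back of $\lambda\circ c_B|_E$. If $\lambda\circ c_B$ vanished on $E_0$, then $\lambda$ would vanish on the image of $i_{\bar B}E_0\to\Pi_\lambda$. This image is a non-zero subrepresentation by (F2), so this is impossible.
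\end{proof}

On the open $B$-cell, $\lambda$ is given by a distribution $\lambda^\circ$ on $T$, defined by $\lambda(f)=\lambda^\circ(\varphi_f^\psi)$ with the notation of \eqref{eqphi}. The germ is the asymptotic expansion of $\lambda^\circ$, in the following sense.

\begin{lemma}\label{lemgerm}
Let $\varphi\in C_c^\infty(T)$. Then $\lambda^\flat(t\varphi)=\lambda^\circ(t\varphi)$ whenever $|\alpha(t)|$ is small enough for all $\alpha\in\Delta$. Consequently, two Bessel functionals with the same $\lambda^\circ$ have the same germ, whether they belong to $G$ or to $\wt G$.
\end{lemma}

\begin{proof}
Choose $f$ supported in the open cell with $\varphi_f=\varphi$. Choose $f'\in i_{\bar B}C_c^\infty(T)$ supported in $\bar BN$ with $\int_Nf'(n)\,dn=\varphi$. By (F2), the image of $f'$ differs from $f$ by a finite sum $\sum(n_iv_i-v_i)$ with $n_i\in N$. Let $C\subset N$ be a compact set containing the $n_i$ and the $N$-components of the supports of $f$ and $f'$.

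Put $t'=t$ for $G$ and $t'=t^{[2]}$ for $\wt G$, and assume that $\psi_N$ is trivial on $t'Ct'^{-1}$. Then $t'f$ and the image of $t'f'$ have the same class in the Whittaker coinvariants. The values of $\lambda$ on them are $\delta_B^{1/2}(t')\lambda^\circ(t\varphi)$ and $\delta_B^{1/2}(t')\lambda^\flat(t\varphi)$, which proves the first assertion. The second follows because $t\mapsto\lambda^\flat(t\varphi)$ is a $T$-finite function.
\end{proof}

\subsection{Regular parameters}

\begin{definition}
A character $\chi\in\Omega$ is \emph{$M$-regular} if
\begin{itemize}
\item[(R1)] $w\chi\notin W_M\chi$ for all $w\in W\setminus W_M$;
\item[(R2)] $\chi_\alpha\notin\{1,|\cdot|^{\pm1}\}$ for all $\alpha\in\Phi\setminus\Phi_M$;
\item[(R3)] $W_M\chi$ does not meet $Z_x$ for any $x\in X\cap\sigma T$ with $\sigma\notin W_M$.
\end{itemize}
\end{definition}

The $T$-regular characters form a dense Zariski open subset of $\Omega$. If $\nu\in\fa$ has stabilizer $W_M$ and $\chi$ is arbitrary, then $\chi|\cdot|^{z\nu}$ is $M$-regular for all $z$ outside a discrete subset of $\C$. For (R3), this holds because $\nu\notin\fa^\sigma$.

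Let $\chi$ be $M$-regular. By (R3), some $\zeta\in\fZ_M$ with $\zeta(\chi)\neq0$ annihilates $r_P\cS'/\cS'_M$. If $\tau$ is irreducible with parameter $\chi$, every $\ell:\cS'_M\to\tau$ therefore has a unique extension to $r_P\cS'$, namely $\zeta(\chi)^{-1}\ell\circ\zeta$. Let $\ell^G:\cS'\to i_P\tau$ be the corresponding morphism. By (R2), $J(\tau)$ is defined and invertible.

\begin{proposition}\label{propreg}
Let $\chi$ be $M$-regular. For $b\in\cB_{G'}(\chi)$, let $b^M$ be the part of $b$ with exponents in $W_M\chi$.
\begin{enumerate}
\item The map $b\mapsto b^M$ is injective.
\item With $\tau,\ell$ as above and $\omega\in\Wh(\tau)^*$, we have $\big(\omega^G\circ J(\tau)^{-1}\circ\ell^G\big)^M=\omega\circ\ell$.
\item If $M=T$, then $\dim\cB_{G'}(\chi)=[T:T^2]$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\lambda\neq0$, and let $w\chi$ be an exponent of $\Pi_\lambda$. Let $\Lambda$ be dominant with stabilizer $W_M$. If $\langle\alpha,w\Lambda\rangle<0$ with $\alpha\in\Delta$, then $w^{-1}\alpha\notin\Phi_M$. By (R2) and Lemma \ref{lemmove}, we may replace $w$ by $s_\alpha w$. After finitely many steps, $w\in W_M$. So the summand $\tau$ of $r_P\Pi_\lambda$ with exponents in $W_M\chi$ is non-zero. Since $\zeta$ acts invertibly on it, $\cS'_M\to\tau$ is surjective. Lemma \ref{lemexp} now applies.

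(2) Let $u:\tau\to r_Pi_{\bar P}\tau$ be the unit, and $\operatorname{ev}:r_Pi_P\tau\to\tau$ the evaluation at $1$. By (R1) and the geometric lemma, the image of $u$ is the summand with exponents in $W_M\chi$. The integral defining $J(\tau)$ shows that $\operatorname{ev}\circ r_PJ(\tau)\circ u=\operatorname{id}$. Since $\operatorname{ev}\circ r_P\ell^G\circ\iota_M=\ell$, the component of $r_P(J(\tau)^{-1}\ell^G)\circ\iota_M$ in this summand is $u\circ\ell$. Finally $\omega^G\circ c_P\circ\Wh(u)=\omega$, by the triangle identity for the adjunction.

(3) By (R1), $\Omega\to\Omega/W$ is \'etale at $\chi$, so $b^T$ is an eigenform and lies in $\cB_{T'}(\chi)$. This space has dimension $[T:T^2]$. It is spanned by forms $\omega\circ\ell$, because the fiber of $\cS_T$ at $\chi$ is a semisimple representation of $T'$. By (1) and (2), $b\mapsto b^T$ is a bijection onto it.
\end{proof}

\subsection{Square-integrable representations}

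\begin{proposition}\label{propdisc}
The germs in $\cB_{G'}(\chi)$ all of whose exponents have real part in $\sum_\Delta\R_{>0}\alpha$ form the space $\bigoplus\cB(\pi)$, where $\pi$ ranges over the square-integrable representations of $G'$ with parameter $\chi$.
\end{proposition}

\begin{proof}
The exponents of an element of $\cB(\pi)$ are exponents of $\pi$, so one inclusion follows from (F4). Conversely, let $\lambda^\flat\neq0$ be such a germ. Then $\re\chi$ lies in the span of $\Delta$. By (F4), it suffices to show that every exponent of $\Pi_\lambda$ has real part in $\sum_\Delta\R_{>0}\alpha$. Suppose that this fails.

For an exponent $\chi'$ of $\Pi_\lambda$, let $\nu(\chi')$ be the point of the closed dominant cone nearest to $-\re\chi'$. Then $\re\chi'+\nu(\chi')$ is a non-negative combination of simple roots orthogonal to $\nu(\chi')$. There are two cases.
\begin{itemize}
\item Some $\nu(\chi')$ is non-zero. Choose $\chi'$ with $\nu=\nu(\chi')$ of maximal norm, and let $W_M$ be the stabilizer of $\nu$. If $\chi''\in W_M\chi'$ is an exponent, then $\langle\nu(\chi''),\nu\rangle\geq\langle-\re\chi'',\nu\rangle=\langle\nu,\nu\rangle$. By maximality, $\nu(\chi'')=\nu$.
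\item All $\nu(\chi')$ vanish. Put $\nu=0$, and choose $\chi'$ and $M\neq G$ with $\re\chi'$ in the span of $\Delta_M$.
\end{itemize}
In both cases, let $\tau$ be the summand of $r_P\Pi_\lambda$ with exponents in $W_M\chi'$. It is a non-zero quotient of $r_P\cS'$, and the real parts of its exponents lie in $-\nu+\sum_{\Delta_M}\R_{\geq0}\alpha$. By Theorem \ref{thmgeom}(2), the map $\cS'_M\to\tau$ is non-zero. By Lemma \ref{lemexp}, $\lambda^\flat$ has an exponent with real part in this set. But this set does not meet $\sum_\Delta\R_{>0}\alpha$, a contradiction.
\end{proof}

\subsection{Induction from a Levi subgroup}\label{ssind}

Fix a dominant $\nu$ with stabilizer $W_M$. Let $\tau$ be an irreducible tempered representation of $M'$ with parameter $\chi$. For $z\in\C$, put $\chi_z=\chi|\cdot|^{z\nu}$. Let $\tau_z$ be the twist of $\tau$ by $|\cdot|^{z\nu}$ for $G$ and by $|\cdot|^{z\nu/2}$ for $\wt G$, so that it has parameter $\chi_z$.

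For $\ell:\cS'_M\to\tau$, the formula $\ell_z(f)=\ell(|\cdot|^{z\nu/2}f)$ defines a morphism $\cS'_M\to\tau_z$. By Lemma \ref{lemgerm}, if $b$ is the germ of $\omega\circ\ell$, then the germ of $\omega\circ\ell_z$ is $|\cdot|^{z\nu/2}b$. So when $\chi_z$ is $M$-regular, Proposition \ref{propreg} attaches to each $b\in\cB(\tau)$ a unique $E_z(b)\in\cB_{G'}(\chi_z)$ with
\begin{equation}\label{eqE}
E_z(b)^M=|\cdot|^{z\nu/2}b.
\end{equation}

The family $\ell_z^G$ below is an algebraic version of the open orbit periods of Blanc--Delorme \cite{BlD}.

\begin{proposition}\label{propind}
\begin{enumerate}
\item The family $\ell_z^G$ is meromorphic in $z$, and holomorphic where $\re z\leq0$. For such $z$, the map $\ell\mapsto\ell_z^G$ is a bijection $\Hom(\cS'_M,\tau)\to\Hom(\cS',i_P\tau_z)$.
\item Let $2n$ be the order of the pole of $j(\tau_z)$ at $z=0$. Then $n$ is an integer, and $b\mapsto\lim_{z\to0}z^{-n}E_z(b)$ is a well-defined map from $\cB(\tau)$ onto $\cB(i_P\tau)$.
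\end{enumerate}
\end{proposition}

\begin{proof}
(1) Choose $\zeta\in\fZ_M$ that annihilates $r_P\cS'/\cS'_M$ and is non-zero at some $\chi_z$. The extension $\zeta(\chi_z)^{-1}\ell_z\circ\zeta$ is meromorphic, and it is holomorphic on $\cS'_M$. Its leading coefficient at a pole would be a non-zero morphism $r_P\cS'\to\tau_z$ vanishing on $\cS'_M$. When $\re z\leq0$, Theorem \ref{thmgeom}(2) excludes this, and it also shows that the extension is unique.

(2) Realize the induced representations on fixed spaces by restriction to a good maximal compact subgroup. For small imaginary $z\neq0$, the operator $|j(\tau_z)|^{1/2}J(\tau_z)^{-1}$ is unitary. On the vectors fixed by a compact open subgroup, $J(\tau_z)^{-1}$ is a meromorphic matrix. Hence $n$ is an integer, and $z^{-n}J(\tau_z)^{-1}$ tends to an isomorphism $J_0:i_P\tau\to i_{\bar P}\tau$.

By Proposition \ref{propreg}(2), $z^{-n}E_z(\omega\circ\ell)$ tends to $\omega^G\circ J_0\circ\ell_0^G$. By (1), $\ell_0^G$ runs through $\Hom(\cS',i_P\tau)$. By (F3), $\omega^G\circ J_0$ runs through $\Wh(i_P\tau)^*$. So these limits span $\cB(i_P\tau)$.
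\end{proof}

\section{Calculation in the rank one case}\label{secrankone}

In this section $\Delta=\{\alpha\}$, and $\alpha$ may lie in $\Delta_+$ or in $\Delta_-$. By (A1) and (A2), $G$ is the product of $\GL_2$ and a split torus. We write $A=\alpha(a)$ for $a\in T$. On the open cells, the invariant measures of $X$ and $G/\bar N$ are $|A|^{-1/2}dn\,da$ and $|A|^{-1}dn\,da$.

Let $\chi\in\Omega$, and let $\phi$ be one of its $[T:T^2]$ square roots. Put $\eta=\phi\circ\alpha^\vee$, and define $s\in\R$ by $|\eta|=|\cdot|^{-s}$. It depends only on $\chi$. With $g_\pm$ as in \eqref{eqgauge}, set
$$I_\phi^\pm(a)=\phi(a)\int^{\rm st}_{K^\times}\eta(y)^{-1}g_\pm(y,A)\,\psi(y-A/y)\,d^\times y.$$
Let $\cL^\pm(\chi)$ be the span of these functions as $\phi$ runs through the square roots of $\chi$.

The characters $a\mapsto(A,c)$, for $c\in K^\times$, are quadratic and trivial on $\alpha^\vee(K^\times)$. So $\cL^\pm(\chi)$ is stable under multiplication by any function of the square class of $A$. The substitution $y\mapsto-A/y$ gives $\gamma(A)I_\phi^+=\eta(-1)\gamma(-1)I^-_{s_\alpha\phi}$. Hence
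\begin{equation}\label{eqflip}
\cL^+(\chi)=\cL^-(s_\alpha\chi).
\end{equation}

\subsection{The symmetric space}

\begin{lemma}\label{lemX}
Assume that $|s|<1/2$ and that $\chi$ is $T$-regular. Then $\lambda\mapsto\lambda^\circ$ is a bijection from the Bessel functionals of $G$ with parameter $\chi$ onto $\cL^+(\chi)$.
\end{lemma}

\begin{proof}
Define $F_\phi$ on the open subset $\bar N\cdot T$ of $X$ by $F_\phi(\bar n\cdot b)=\phi(b)|\alpha(b)|^{-1/4}$. Locally on $X$, its absolute value is a multiple of $|x_{11}|^{-s-1/2}$, so it is locally integrable. The functions $g\mapsto\int_XF_\phi\cdot gf$ define a morphism $\cS\to i_{\bar B}\chi$. Composing with the Whittaker functional $\int_N^{\rm st}(\cdot)\,\psi_N(n)^{-1}dn$, we get a Bessel functional $\lambda_\phi$.

The $F_\phi$ are linearly independent and $i_{\bar B}\chi$ is irreducible. So the $\lambda_\phi$ are linearly independent, and they form a basis by Proposition \ref{propreg}(3). The map $\lambda\mapsto\lambda^\circ$ is injective by Lemma \ref{lemgerm}. It remains to compute $\lambda_\phi^\circ$.

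The point $x_\alpha(u)\cdot a$ lies in $\bar N\cdot(a\,\alpha^\vee(v))$, where $v=1+u^2/A$. Hence
$$\lambda_\phi^\circ(a)=\phi(a)|A|^{-1/2}\int_K^{\rm st}\eta(v)|v|^{-1/2}\psi(-2u)\,du.$$
Since $|s|<1/2$, Tate's functional equation gives a constant $c\neq0$ such that, for $v\neq0$,
$$\eta(v)|v|^{-1/2}=c\lim_{R'\to\infty}\int_{|y|\leq R'}\eta(y)^{-1}|y|^{1/2}\psi(vy)\,d^\times y.$$
The truncated integrals are $O(|v|^{-s-1/2})$ uniformly in $R'$. We may therefore integrate over a ball $|u|\leq R$ under the limit. For $R$ large,
$$\int_{|u|\leq R}\psi(yu^2/A-2u)\,du=\begin{cases}\gamma(Ay)\,|2y/A|^{-1/2}\,\psi(-A/y)&\text{if }|A/y|\leq R,\\0&\text{otherwise.}\end{cases}$$
The first case follows from \eqref{eqweil} by completing the square. In the second, $yu/A-1$ is a unit, and we translate $u$ by a fixed ball on which $\psi(2\,\cdot)$ is non-trivial. Thus $\lambda_\phi^\circ$ is a non-zero multiple of $\gamma(A)I_\phi^+$, and these functions span $\cL^+(\chi)$.
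\end{proof}

\subsection{The double cover}

\begin{lemma}\label{lemcover}
Assume that $s>0$ and $\alpha\in\Delta_\pm$. Then every element of $\cL^\pm(\chi)$ is of the form $\lambda^\circ$ for a Bessel functional $\lambda$ of $\wt G$ with parameter $\chi$.
\end{lemma}

\begin{proof}
Define a genuine function on the big cell by
$$\wt F(\bar n_1w_\alpha(-1)\,\wt b\,\bar n_2)=\phi(b)|\alpha(b)|^{1/2}\kappa(\wt b)^{-1}\psi_{\bar N}(\bar n_2).$$
Steinberg's relations give
$$x_\alpha(-y)\,\wt a=x_{-\alpha}(-1/y)\,w_\alpha(-1)\,h_\alpha(y)^{-1}\wt a\;x_{-\alpha}(-A/y).$$
So, by \eqref{eqgauge},
$$\wt F(x_\alpha(-y)\wt a)=\kappa(\wt a)^{-1}\phi(a)|A|^{1/2}\,\eta(y)^{-1}|y|^{-1}g_\pm(y,A)\,\psi(-A/y).$$
The complement of the big cell is the locus $y=0$ of this chart. Since $s>0$, the function $\wt F$ is locally integrable. It is left $\bar N$-invariant, and by Lemma \ref{lemgauge} it transforms on the left under $t^{[2]}$ by $(s_\alpha\chi)(t)\delta_B(t^2)^{-1/2}$. The functions $g\mapsto\int_{G/\bar N}\wt F\cdot gf$ therefore define a morphism from $\wt\cS$ to a finite sum of principal series with parameter $\chi$. Compose it with $\int_N^{\rm st}(\cdot)\,\psi_N(n)^{-1}dn$. Since $\psi_N(x_\alpha(-y))^{-1}=\psi(y)$, the resulting functional has $\lambda^\circ$ equal to a non-zero multiple of $I_\phi^\pm$.
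\end{proof}

\begin{proposition}\label{proprankone}
If $G$ has semisimple rank one, then $\cB_G(\chi)=\cB_{\wt G}(\chi)$ for $\chi$ in a Zariski dense subset of $\Omega$.
\end{proposition}

\begin{proof}
Take $\chi$ with $0<s<1/2$ such that $\chi$ and $s_\alpha\chi$ are $T$-regular. These characters are Zariski dense. Apply Lemma \ref{lemX} to both $\chi$ and $s_\alpha\chi$, and use \eqref{eqflip}. We find that the distributions $\lambda^\circ$ for $G$ form the space $\cL^+(\chi)=\cL^-(\chi)$. By Lemmas \ref{lemcover} and \ref{lemgerm}, we get $\cB_G(\chi)\subset\cB_{\wt G}(\chi)$. The dimensions agree by Proposition \ref{propreg}(3).
\end{proof}

\section{Comparison of Bessel functionals}\label{seccomp}

We return to a general group $G$ satisfying Assumption \ref{assump}.

\subsection{The transfer}

\begin{theorem}\label{thmtransfer}
The surjections $e$ and $\wt e$ have the same kernel. They induce an isomorphism of $\fZ$-modules $\Wh(\cS)\cong\Wh(\wt\cS)$, and $\cB_G(\chi)=\cB_{\wt G}(\chi)$ for every $\chi\in\Omega$.
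\end{theorem}

\begin{proof}
By Theorem \ref{thmgeom} and the exactness of $\Wh$, the module $\Wh(\cS')$ is finitely generated and torsion-free over the reduced ring $\fZ$. So it embeds in a free module, and the Bessel functionals with parameter in any Zariski dense set separate its points. It is therefore enough to prove $\cB_G(\chi)=\cB_{\wt G}(\chi)$ on such a set. In semisimple rank one this is Proposition \ref{proprankone}, so the theorem holds for every $M_\alpha$.

In general, take $\chi$ such that all its $W$-conjugates are $T$-regular for $G$ and for every $M_\alpha$. Put
$$\cB=\bigcap_{\alpha\in\Delta}\ \sum_{w\in W}\cB_{M_\alpha}(w\chi).$$
By the rank one case, this space is unchanged when $M_\alpha$ is replaced by $\wt M_\alpha$. The maps $e$ and $\wt e$ factor through $\Wh(\cS'_{M_\alpha})$, and $\fZ\to\fZ_{M_\alpha}$ is \'etale over $W\chi$. Hence $\cB$ contains both $\cB_G(\chi)$ and $\cB_{\wt G}(\chi)$.

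If the $w\chi$-component of an element of $\cB$ vanishes, then so does its $s_\alpha w\chi$-component, by Proposition \ref{propreg}(1) for $M_\alpha$. The simple reflections generate $W$, so an element of $\cB$ is determined by its $\chi$-component. Thus $\dim\cB\leq[T:T^2]$. By Proposition \ref{propreg}(3), both subspaces equal $\cB$.
\end{proof}

\subsection{Tempered representations}

Let $\wt\pi\in\Rep_\Omega(\wt G)$ be irreducible and unitary. Then $\Hom(\wt\cS,\wt\pi)$ is a space of Whittaker functionals on the contragredient of $\wt\pi$, which is its complex conjugate. Similarly $\dim\Hom(\cS,\pi)=m(\pi)$ for unitary $\pi$. Since all Whittaker data are conjugate, \eqref{eqBpi} gives
\begin{equation}\label{eqdim}
\dim\cB(\wt\pi)=d(\wt\pi)^2,\qquad\dim\cB(\pi)=\begin{cases}m(\pi)&\text{if $\pi$ is generic,}\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{theorem}\label{thmtemp}
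Let $\chi\in\Omega$ and $\pi=\pi(\chi)$. Let $\wt\Pi$ be the set of generic tempered representations of $\wt G$ with parameter $\chi$. If $\wt\pi\in\wt\Pi$, then $\pi$ is tempered, and it is square-integrable exactly when $\wt\pi$ is. If $\pi$ is tempered, then
$$\cB(\pi)=\bigoplus_{\wt\pi\in\wt\Pi}\cB(\wt\pi).$$
\end{theorem}

\begin{proof}
Let $\tau\in\Rep_\Omega(M)$ be generic and irreducible. Let $\mathcal D(\tau)$ be the set of generic square-integrable representations of $\wt M$ with the same parameter. Apply Theorem \ref{thmtransfer} and Proposition \ref{propdisc} to $M$. The condition on exponents in that proposition is the same for $M$ and $\wt M$, so
\begin{equation}\label{eqdisc}
\bigoplus_{\wt\tau\in\mathcal D(\tau)}\cB(\wt\tau)=\begin{cases}\cB(\tau)&\text{if $\tau$ is square-integrable,}\\0&\text{otherwise.}\end{cases}
\end{equation}
By \eqref{eqdim}, each summand on the left is non-zero. So $\tau$ is square-integrable as soon as $\mathcal D(\tau)\neq\emptyset$.

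Let $\wt\pi\in\wt\Pi$. By (F4) and (F3), it is a summand of some $i_{P_1}\wt\tau_1$ with $\wt\tau_1$ generic and square-integrable. The lift $\tau_1$ of $\wt\tau_1$ to $M_1$ is then square-integrable. The generic summand of $i_{P_1}\tau_1$ has parameter $\chi$, so it is $\pi$. Thus $\pi$ is tempered. The choice $M_1=G$ is available when $\wt\pi$ is square-integrable, and it is forced by (F4) when $\pi$ is. This proves the first assertion.

Now assume that $\pi$ is tempered, and write it as a summand of $i_P\tau$ with $\tau$ generic and square-integrable. For $\wt\pi$ as above, $(M_1,\tau_1)$ is conjugate to $(M,\tau)$. After conjugating $\wt\tau_1$, we see that $\wt\pi$ is a summand of $i_P\wt\tau$ for some $\wt\tau\in\mathcal D(\tau)$. Here we use that $t\mapsto t^{[2]}$ is $W$-equivariant. Conversely, every generic summand of such an $i_P\wt\tau$ lies in $\wt\Pi$. Hence
$$\sum_{\wt\tau\in\mathcal D(\tau)}\cB(i_P\wt\tau)=\bigoplus_{\wt\pi\in\wt\Pi}\cB(\wt\pi),\qquad\cB(i_P\tau)=\cB(\pi).$$

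Consider the maps $E_z$ of \S\ref{ssind} on the common space \eqref{eqdisc}. They are characterized by \eqref{eqE}, so by Theorem \ref{thmtransfer} they are the same for $G$ and for $\wt G$. By \eqref{eqj}, the integer $n$ in Proposition \ref{propind}(2) is the same for $\tau$ and for every $\wt\tau\in\mathcal D(\tau)$. The image of $\lim_{z\to0}z^{-n}E_z$ is therefore equal both to $\cB(i_P\tau)$ and to $\sum_{\wt\tau}\cB(i_P\wt\tau)$.
\end{proof}

\subsection{Summary}

Theorem \ref{thmiso} follows from Theorems \ref{thmtransfer} and \ref{thmtemp} together with \eqref{eqBpi}. Theorem \ref{thmmain} follows from Theorem \ref{thmtemp} and \eqref{eqdim}.

For Corollary \ref{cormain}, write $\pi(\chi)=i_P(\tau\otimes|\cdot|^\nu)$, and choose $\Omega$ containing $\chi^{-1}$. Proposition \ref{propind}(1), applied to $\tau^\vee$ at $z=-1$, gives
$$m(\pi(\chi))=\dim\Hom_G\big(\cS,i_P(\tau^\vee\otimes|\cdot|^{-\nu})\big)=\dim\Hom_M(\cS_M,\tau^\vee)=m(\tau).$$
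Theorem \ref{thmmain} for $M$ completes the proof.

\end{document}
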